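\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\mk}{mk}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal Approximation of Length-Bounded Cuts\\ in Fixed-Parameter Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{length-bounded cut} is a set of edges whose removal raises the distance between two given vertices to at least a threshold $L$. Deciding whether $k$ edges suffice is W[1]-hard for the parameter $k$ [Golovach and Thilikos 2011]. Under the Unique Games Conjecture, no constant approximation ratio is achievable in polynomial time [Lee 2017].

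We show that the best ratio achievable in fixed-parameter time is exactly $2$, unless $\mathrm{FPT}=\mathrm{W[1]}$. We give a deterministic algorithm that, whenever a cut with $k$ edges exists, finds one with at most $2k$ edges in time $2^{2^{O(k)}}$ times a polynomial in the input size. The threshold is met exactly. The graph may be directed, the lengths may be given in binary, and vertices may be deleted instead of edges. Conversely, any constant ratio below $2$ is W[1]-hard already in undirected, unweighted graphs.

The algorithm extends to destroying all negative cycles of a digraph, that is, to repairing an infeasible system of difference constraints. It shares the coarse branching of fault-tolerant trees, a tool from distance sensitivity oracles, in a setting in which the failures are unknown.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be a graph with $n$ vertices and non-negative edge lengths, $s,t\in V$, and $L$ a threshold. A \emph{length-bounded cut} is a set $F\subseteq E$ with $d_{G-F}(s,t)\ge L$. The size of the smallest one tells how many failures it takes to make a network too slow, which may be far fewer than it takes to disconnect it. The problem of finding such a set is called \textsc{Length-Bounded Cut}. It is also known as the minimum-cost version of the \emph{most vital edges} problem. It reverses the task of a distance sensitivity oracle: the oracle is given the failures and reports the distance, while we are given the distance and look for the failures.

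For $L=\infty$, this is the minimum cut problem. Finite thresholds are much harder. Baier et al.~\cite{Baier10} proved that a ratio below $1.1377$ is NP-hard. For unit lengths, they achieved the ratio $O(\min\{L,n^{2/3}\})$, and Chlamt\'a\v{c} and Kolman~\cite{CK20} improved the constants for fixed $L$. Lee~\cite{Lee17} ruled out every constant ratio in polynomial time, assuming the Unique Games Conjecture.

Since few failures are the typical case, it is natural to take the size $k$ of the cut as a parameter. Golovach and Thilikos~\cite{GT11} showed that the problem with unit lengths is fixed-parameter tractable in $k+L$, but W[1]-hard in $k$ alone. Dvo\v{r}\'ak and Knop~\cite{DK18} proved W[1]-hardness for the pathwidth. Bazgan, Fluschnik, Nichterlein, Niedermeier, and Stahlberg~\cite{Bazgan19} took up the parameterized approximability of the most vital edges problem and obtained ratios that grow with $n$.

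So neither approximation nor the parameter $k$ makes the problem tractable on its own. To our knowledge, it has remained open whether they do so together: no fixed-parameter algorithm was known whose ratio is bounded by any function of $k$.\footnote{A \emph{fixed-parameter $\rho$-approximation} receives an instance $I$ and an integer $k$ and runs in time $f(k)\cdot|I|^{O(1)}$ for a computable function $f$. If there is a solution of size at most $k$, it must return one of size at most $\rho k$.} We answer this question and determine the optimal ratio.

\begin{theorem}
\label{thm:cut}
There is a deterministic algorithm that, given an integer $k$ and an instance $I$ of \textsc{Length-Bounded Cut} in a directed or undirected graph with non-negative rational lengths, either returns a length-bounded cut with at most $2k$ edges or correctly reports that there is none with at most $k$ edges. It takes time $2^{2^{O(k)}}\cdot|I|^{O(1)}$. The same holds for deleting vertices.
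\end{theorem}

\begin{theorem}
\label{thm:lower}
Let $\eps>0$ be a constant. Unless $\mathrm{FPT}=\mathrm{W[1]}$, \textsc{Length-Bounded Cut} has no fixed-parameter $(2-\eps)$-approximation, even in simple, undirected, unweighted graphs.
\end{theorem}

The rest of this section describes a generalization and the origins of our techniques. Section~\ref{sec:overview} outlines the proofs.

\topic{Negative Cycles.}
We prove Theorem~\ref{thm:cut} for a more general problem. In \textsc{Negative Cycle Deletion}, we are given a digraph with rational weights of either sign and a set of \emph{deletable} edges. We have to delete as few of them as possible so that no negative cycle remains. Equivalently, we have to drop the fewest inequalities from a system of difference constraints $x_v-x_u\le w(u,v)$ to make it feasible. If all weights are $-1$, this is \textsc{Directed Feedback Arc Set}, which is fixed-parameter tractable by a theorem of Chen et al.~\cite{Chen08}. The general problem is W[1]-hard. Its exact parameterized complexity was studied by B\'erczi, G\"oke, Mendoza-Cadena, and Mnich~\cite{Berczi22} and, for temporal constraints, by Dabrowski, Jonsson, Ordyniak, and Osipov~\cite{DJOO22}.

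\begin{theorem}
\label{thm:cycles}
\textsc{Negative Cycle Deletion} has a deterministic $2$-approximation running in time $2^{2^{O(k)}}\cdot|I|^{O(1)}$. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no fixed-parameter algorithm has a constant ratio below $2$.
\end{theorem}

We note two consequences. The second one concerns the deadline version of the discrete time-cost tradeoff problem, for which Svensson~\cite{Svensson13} excluded constant ratios in polynomial time under the Unique Games Conjecture.

\begin{corollary}
\label{cor:applications}
The following problems have a $2$-approximation running in time $2^{2^{O(k)}}\cdot|I|^{O(1)}$.
\begin{enumerate}[(i)]
\item Remove the fewest constraints $a\le x-y\le b$ from a simple temporal problem to make it consistent.
\item Given activities with precedence constraints, each with a normal and a shortened duration, shorten the fewest activities to meet a deadline.
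\end{enumerate}
\end{corollary}

\topic{Fault-Tolerant Trees for Unknown Failures.}
A related construction is the distance sensitivity oracle of Bil\`o, Chechik, Choudhary, Cohen, Friedrich, Krogmann, and Schirneck~\cite{Bilo24}. It combines two ideas. The first is the fault-tolerant tree of Chechik, Cohen, Fiat, and Kaplan~\cite{CCFK17}, which branches over a few coarse segments of a path instead of its edges. The second is \emph{tree sampling}, a hierarchical form of the sampling of Weimann and Yuster~\cite{WY13}. There, each node keeps a fraction of the edges of its parent, so that some node separates the failures from the edges one cares about.

We borrow the coarse branching of the first idea, and our sampling resembles that of~\cite{Bilo24}. Our tree has polylogarithmic degree and a depth that depends only on $k$. It is small enough to be searched completely, so the failures need not be known. Our sampling is deterministic and fixes bits of the edge numbers, in the spirit of the hashing of Karthik and Parter~\cite{KP21}.

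The tree stores ordered lists of candidate edges. They resemble the flow paths in the flow-augmentation of Kim, Kratsch, Pilipczuk, and Wahlstr\"om~\cite{KKPW22}, and the way we merge two lists is modeled on their treatment of linked bundles. We do not invoke flow-augmentation itself.

\topic{Removing the Error.}
Coarse segments cause an error in the distances. An oracle can absorb it in its stretch, but we cannot. We instead delete \emph{two} edges per failure, one on each side of it in its list, and show that this creates a surplus larger than the error. Paying twice for two extreme cuts is an idea that Lokshtanov, Misra, Ramanujan, Saurabh, and Zehavi~\cite{LMRSZ21} used for cut problems without lengths. Theorem~\ref{thm:lower} shows that the doubling is unavoidable here.

\topic{Open Problems.}
Our running time is doubly exponential in $k$, and we do not know whether a constant ratio is possible in time $2^{k^{O(1)}}\cdot|I|^{O(1)}$. We also leave open the case of arbitrary deletion costs, and that of many terminal pairs with individual thresholds.

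\section{Overview}
\label{sec:overview}

\noindent\textbf{Chains.}
Let $F^*$ be an unknown cut with $k$ edges, and let $\pi(v)$ be the distance from $s$ to $v$ in $G-F^*$, truncated at $L$. Suppose a path of length $0$ from $s$ to $t$ contains exactly one edge $e\in F^*$. Then $\pi$ equals $0$ before $e$ and $L$ after $e$. We do not know which edge is $e$, but we know an order in which it separates low values from high ones. A \emph{chain} generalizes this. It is an ordered list of edges with two numbers $a<b$, such that $\pi\le a$ before the failure and $\pi\ge b$ after it. The edges need not form a path.

\topic{Growing the Tree.}
Each node of our tree holds at most $k$ chains. We examine them in a time-expanded copy of the graph, in which the chains contribute extra arcs. If this network carries a large flow, some flow path meets $F^*$ only a few times. Our sampling then finds a subsequence of that path with a single failure, low values before it, and high values after it. Restricting the subsequence to a short time segment gives a new chain. It either belongs to a new failure or widens the range $[a,b]$ of a known one. The ranges grow in steps of a fixed \emph{granularity}, which bounds the depth of the tree.

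\topic{Deleting Both Ends.}
If the flows are small, the corresponding cuts select an edge $x^-$ from each chain that is no later than its failure $e$. The reversed graph yields an edge $x^+$ that is no earlier. Suppose we delete all these edges and $e$ is not among them. We show that a path then needs length about $b$ to get from $s$ to $e$, and about $L-a$ to get from $e$ to $t$. In total, it exceeds $L$ by about $b-a$. If the range is wider than the error, the failure $e$ has become unnecessary.

The argument does not apply to narrow chains. We leave them for later rounds and count their widths as additional error. If the granularity is fine enough, the sorted widths have a gap at which this works. Each round therefore replaces some $i\ge1$ failures by at most $2i$ known edges.

\topic{Negative Cycles.}
By iterative compression~\cite{RSV04}, we may assume that we know $2k+1$ edges meeting all negative cycles. We rescale the weights according to the most negative cycle and guess approximate potentials for the endpoints of these edges. This gives an instance with a source, a sink, and non-negative lengths.

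\section{Preliminaries}
\label{sec:prelims}

Except in Section~\ref{sec:lower}, graphs are directed and may have loops and parallel edges. Paths and cycles are simple, and a path may consist of a single vertex. An edge $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. For edge weights $w$ and a path or cycle $Q$, we write $w(Q)$ for its total weight. Logarithms are to base $2$.

A function $\pi$ on the vertices \emph{satisfies} the edge $(u,v)$ if $\pi(v)\le\pi(u)+w(u,v)$. A graph has no negative cycle if and only if some function satisfies all its edges. In that case, the minimum weight of a path ending in $v$ defines such a function.

An instance of \textsc{Negative Cycle Deletion} is a triple $(G,w,D)$, where $D$ is the set of deletable edges. All other edges are \emph{permanent}. A \emph{solution} is a set $F\subseteq D$ such that $G-F$ has no negative cycle.

\section{Locating the Failures}
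\label{sec:locating}

This section contains the main subroutine. Given positive integers $k$, $q$, and a granularity $g$, let
\begin{equation}
\label{eq:parameters}
R=4k(k+1)q,\qquad \mu=2gR,\qquad \varphi=(k+2)\mu,\qquad \Lambda=2(k+1)\varphi,\qquad N=q\Lambda .
\end{equation}
Here $N$ is the range of the distances and $\Lambda$ the error we allow. Note that $N/R=\varphi/(2k)$ and that $N/g=O(k^4q^2)$ is an integer.

Let $H$ be a graph with non-negative integer lengths $\ell$, distinct vertices $s$ and $t$, and a set $D$ of deletable edges, \emph{all of length $0$}. A \emph{witness} is a pair $(F^*,\pi)$, where $F^*\subseteq D$ has at most $k$ edges and $\pi\colon V(H)\to\{0,\dots,N\}$ has $\pi(s)=0$, $\pi(t)=N$ and satisfies all edges outside $F^*$.

A \emph{bracketing} is a list of $r\le k$ quadruples $(x_j^-,x_j^+,a_j,b_j)$ with $x_j^-,x_j^+\in D$ and integers $a_j<b_j$. With $\rho_j=b_j-a_j$, we define for a path $Q$
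\[
\err^-(Q)=\Lambda+\sum_{j\,:\,x_j^-\in Q}\rho_j
\qquad\text{and}\qquad
\err^+(Q)=\Lambda+\sum_{j\,:\,x_j^+\in Q}\rho_j .
\]

\begin{lemma}
\label{lem:main}
Let $\nu=|V(H)|+|E(H)|+g$. One can compute a list of $(kq\log\nu)^{O(k^7q^3)}$ bracketings in time $(kq\log\nu)^{O(k^7q^3)}\cdot\nu^{O(1)}$ with the following property. For every witness $(F^*,\pi)$, there are a bracketing in the list and distinct edges $e_1,\dots,e_r\in F^*$ such that, for all paths $Q$ in $H$ and all $j$,
\begin{enumerate}[(i)]
\item if $Q$ leads from $s$ to $t$, then $\ell(Q)\ge N-\err^-(Q)$;
\item if $e_j\ne x_j^-$ and $Q$ leads from $s$ to the tail of $e_j$, then $\ell(Q)\ge b_j-\err^-(Q)$;
\item if $e_j\ne x_j^+$ and $Q$ leads from the head of $e_j$ to $t$, then $\ell(Q)\ge N-a_j-\err^+(Q)$.
\end{enumerate}
\end{lemma}

We fix a witness $(F^*,\pi)$ for the rest of the section. It is used only in the analysis.

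\subsection{Chains and States}
\label{subsec:chains}

\begin{definition}[Chain]
A \emph{chain} $(C,a,b)$ consists of a non-empty, linearly ordered set $C\subseteq D$ and two multiples $a,b$ of $g$ with $0\le a<b\le N$. Its \emph{width} is $b-a$. It is \emph{valid for} an edge $e\in C$ if $\pi\le a$ at both endpoints of every edge before $e$, and $\pi\ge b$ at both endpoints of every edge after $e$.
\end{definition}

Let $(C,a,b)$ and $(C',a',b')$ be chains with $b\le a'$. Their \emph{merge} is $(C'',a,b')$, where $C''$ consists of those $e\in C\cap C'$ for which no $p\in C\cap C'$ is both before $e$ in $C$ and after $e$ in $C'$. It is ordered like $C$. The width of the merge is at least the sum of the two widths.

\begin{lemma}
\label{lem:merge}
If both chains are valid for $e$, then so is their merge.
\end{lemma}

\begin{proof}
An edge before $e$ in $C$ and after $e$ in $C'$ would have endpoints with $b'\le\pi\le a$, which is impossible. So $e\in C''$. The edges before $e$ in $C''$ are before $e$ in $C$ and thus have $\pi\le a$ at their endpoints. Let $e'\in C''$ be after $e$. If $e'$ were before $e$ in $C'$, the choice $p=e$ would exclude $e'$ from $C''$. Hence $e'$ is after $e$ in $C'$, and its endpoints have $\pi\ge b'$.
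\end{proof}

A \emph{state} is a list of $r\le k$ chains $(C_j,a_j,b_j)$, which may share edges. It is \emph{valid} if there are distinct edges $e_1,\dots,e_r\in F^*$ such that the $j$-th chain is valid for $e_j$. Whenever we consider a valid state, we fix such edges.

These notions are symmetric. The \emph{reversed instance} reverses all edges and exchanges $s$ and $t$. It has the witness $(F^*,N-\pi)$. The \emph{reversed state} reverses the order of each $C_j$ and replaces $(a_j,b_j)$ by $(N-b_j,N-a_j)$. A state is valid if and only if its reversal is, with the same edges $e_j$.

\subsection{The Time-Expanded Network}
\label{subsec:network}

We associate a network with each state. To tell it apart from $H$, we speak of its \emph{nodes} and \emph{arcs}. It has a source $\alpha$, a sink $\omega$, a node $(v,\tau)$ for each $v\in V(H)$ and \emph{time} $\tau\in\{0,\dots,N-1\}$, and a node $y_{j,e}$ for each $j$ and $e\in C_j$. The latter stands for the statement that $e$ is not after $e_j$. The arcs are as follows.
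\begin{enumerate}[(1)]
\item For each edge $e=(u,v)$ and time $\tau$ with $\tau+\ell(e)<N$, the \emph{copy} $e^\tau$ from $(u,\tau)$ to $(v,\tau+\ell(e))$. We omit this copy if $e\in C_j$ and $a_j-\mu<\tau<b_j$ for some $j$.
\item $\alpha\to(s,\tau)$ for all $\tau$, and $(t,\tau)\to\omega$ for $\tau\le N-\mu$.
\item $\alpha\to y_{j,e}$ for the first edge $e$ of $C_j$, and $y_{j,e'}\to y_{j,e}$ if $e'$ directly follows $e$ in $C_j$.
\item $y_{j,e'}\to(v,\tau)$ for $\tau\ge a_j$, if $e'$ directly follows $e=(u,v)$ in $C_j$.
\item $(u,\tau)\to y_{j,e}$ for $\tau\le b_j-\mu$ and $e=(u,v)\in C_j$.
\end{enumerate}
The copies of deletable edges are the \emph{unit arcs}. They have capacity $1$, and all other arcs have infinite capacity. The copies of edges in $F^*$ are \emph{marked}.

For a valid state, we assign to each node a \emph{height} in $[0,\mu]$. The source has height $0$ and the sink has height $\mu$. The node $(v,\tau)$ has height $\min\{\mu,\max\{0,\pi(v)-\tau\}\}$. The node $y_{j,e}$ has height $\mu$ if $e$ is after $e_j$ in $C_j$, and height $0$ otherwise.

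\begin{lemma}
\label{lem:height}
For a valid state, the height does not increase along any unmarked arc.
\end{lemma}

\begin{proof}
For type (1), this holds since $\pi$ satisfies all edges outside $F^*$. For type (2), it follows from $\pi(s)=0$ and $\pi(t)=N$. Type (3) is immediate. For type (4), suppose $y_{j,e'}$ has height $0$. Then $e$ is before $e_j$, so $\pi(v)\le a_j\le\tau$ and $(v,\tau)$ has height $0$. For type (5), suppose $y_{j,e}$ has height $\mu$. Then $e$ is after $e_j$, so $\pi(u)\ge b_j\ge\tau+\mu$ and $(u,\tau)$ has height $\mu$.
\end{proof}

A node is \emph{well-connected} if it remains reachable from $\alpha$ after removing any set of fewer than $\varphi$ unit arcs. A maximum flow computation yields either such a separating set, or $\varphi$ paths from $\alpha$ to the node that share no unit arc. Let $z_j$ be the last edge of $C_j$ for which $y_{j,z_j}$ is well-connected. It exists because the first edge qualifies. The \emph{targets} of the state are the nodes $y_{j,z_j}$ and, if it is well-connected, the sink $\omega$. There are at most $k+1$ of them.

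\subsection{Tree Sampling}
\label{subsec:sampling}

We cannot afford to branch over $\varphi$ paths. The following lemma selects a few of them by the method of pessimistic estimators~\cite{Raghavan88}.

\begin{lemma}
\label{lem:select}
Given $\varphi$ paths in the network that share no unit arc, one can select $B=4k\lceil\log(|D|+2)\rceil$ of them in polynomial time, with repetitions, such that the following holds. For every $F\subseteq D$ with $|F|\le k$, some selected path contains fewer than $R$ copies of edges in $F$.
\end{lemma}

\begin{proof}
For a path $W$ and $e\in D$, let $\load(W,e)$ be the number of copies of $e$ on $W$ divided by $R$, truncated at $1$. An edge has at most $N$ copies, so its average load over the $\varphi$ paths is at most $N/(R\varphi)=1/(2k)$.

Let $\Phi=\sum_{e\in D}\prod_W(1+\load(W,e))$, where $W$ ranges over the paths selected so far. Initially, $\Phi=|D|$. A uniformly random next path multiplies $\Phi$ by at most $1+\frac1{2k}\le 2^{3/(4k)}$ in expectation. We always select the path that minimizes $\Phi$. Since $2^x\le1+x$ on $[0,1]$, every $e\in D$ ends up with
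\[
\sum_W\load(W,e)\le\log\Phi\le\log|D|+\frac{3B}{4k}<\frac Bk .
\]
Summing over $e\in F$ shows that some selected path has total load less than $1$ on $F$. For this path, no load is truncated, and the claim follows.
\end{proof}

Let $\beta$ be the logarithm of the number of nodes, rounded up. We number the arcs of a path $W$ consecutively from $0$, using $\beta$ bits. The \emph{sampling tree} of $W$ has depth $R$. Its root is the set of all arcs of $W$. A set in the tree has one child for each bit position and each value in $\{0,1\}$, which keeps the arcs whose number has that value in that position. We call the $O((2\beta)^R)$ sets in the tree \emph{samples}.

\begin{lemma}
\label{lem:isolate}
Consider a valid state and a path $W$ from $\alpha$ to a node of height $\mu$ with at most $R$ marked arcs. Then there are a sample $A$ of $W$, an arc $x\in A$, and a multiple $\sigma$ of $2g$ with $0\le\sigma\le\mu-2g$ such that
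\begin{enumerate}[(i)]
\item $x$ is marked and no other arc of $A$ is;
\item both ends of each arc of $A$ before $x$ have height at most $\sigma$;
\item the head of $x$ and both ends of each arc of $A$ after $x$ have height at least $\sigma+2g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $W$ to $2^\beta$ arcs, using unmarked dummy arcs and dummy nodes of height $\mu$. We run a binary search on the arc numbers. It maintains a subpath $I$ with $\mk(I)\ge1$ marked arcs and a multiple $\sigma$ of $2g$. The invariant is that the first node of $I$ has height at most $\sigma$ and the last one has height at least $\sigma+2g\mk(I)$. By Lemma~\ref{lem:height} and $\mu=2gR$, it holds for $I=W$ and $\sigma=0$.

While $I$ has more than one arc, split it into halves $I_0$ and $I_1$ according to the next bit.
\begin{itemize}
\item If $\mk(I_0)=0$, all nodes of $I_0$ have height at most $\sigma$. Continue with $I_1$.
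\item If $\mk(I_1)=0$, all nodes of $I_1$ have height at least $\sigma+2g\mk(I)$. Continue with $I_0$.
\item Otherwise, \emph{record} the bit position. If the middle node has height at least $\sigma+2g\mk(I_0)$, continue with $I_0$. If not, increase $\sigma$ by $2g\mk(I_0)$ and continue with $I_1$.
\end{itemize}
Each case preserves the invariant, and the interval $[\sigma,\sigma+2g\mk(I)]$ only shrinks. The search ends with a single marked arc $x$, whose head has height at least $\sigma+2g$.

The third case decreases $\mk(I)$, so fewer than $R$ positions are recorded. Let $A$ be the sample of arcs that agree with $x$ in these positions. It avoids all halves discarded in the third case. Every other arc of $A$ thus lies in a half discarded in the first or second case. It is unmarked and obeys the stated bound.
\end{proof}

\subsection{The Case of Large Flows}
\label{subsec:flows}

We now define the \emph{extensions} of a state. For each target, compute $\varphi$ paths from $\alpha$ to it that share no unit arc, and apply Lemma~\ref{lem:select}. Enumerate all selected paths $W$, all samples $A$ of $W$, and all multiples $c$ and $a$ of $g$ in $[0,N)$. Let $C$ be the set of deletable edges that have a copy $e^\tau\in A$ with $c\le\tau<c+g$, ordered by the first such copy on $W$. If $C$ is not empty, the chain $(C,a,a+g)$ gives rise to the following extensions.
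\begin{itemize}
\item If $r<k$, append the chain to the state.
\item For each $j$ with $a+g\le a_j$ or $b_j\le a$, replace the $j$-th chain by its merge with the new one, provided that the merge is not empty.
\end{itemize}
Every extension increases the total width by at least $g$.

\begin{lemma}
\label{lem:progress}
If a valid state has a target of height $\mu$, then it has a valid extension.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:select}, some selected path $W$ to that target has fewer than $R$ marked arcs. Take $A$, $x$, and $\sigma$ from Lemma~\ref{lem:isolate}, and write $x=e^{\tau^*}$ with $e\in F^*$. Let $c$ be the multiple of $g$ with $c\le\tau^*<c+g$, and let $a=c+g+\sigma$. At the head of $e$, we have $\pi\ge\tau^*+\sigma+2g\ge a+g$. Hence $a+g\le N$, and this choice is enumerated.

We claim that the resulting chain $(C,a,a+g)$ is valid for $e$. The arc $x$ is the only copy of $e$ in $A$. Any other edge of $C$ is placed according to a copy with time $\tau\in[c,c+g)$. Both ends of this copy have time $\tau$, as deletable edges have length $0$. If the copy is before $x$, its ends have height at most $\sigma<\mu$, so $\pi\le\tau+\sigma\le a$ at both endpoints. If it is after $x$, its ends have height at least $\sigma+2g>0$, so $\pi\ge\tau+\sigma+2g\ge a+g$. This proves the claim.

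If $e$ differs from $e_1,\dots,e_r$, then $r<k$ and appending the chain gives a valid state. Now suppose $e=e_j$. Then $e\in C_j$, and since the copy $e^{\tau^*}$ was not omitted, we have $\tau^*+\mu\le a_j$ or $\tau^*\ge b_j$. Moreover, $\tau^*\le a$ and $a+g=c+\sigma+2g\le\tau^*+\mu$. So $a+g\le a_j$ or $b_j\le a$, and merging gives a valid state by Lemma~\ref{lem:merge}.
\end{proof}

\subsection{The Case of Small Cuts}
\label{subsec:cuts}

Suppose that $\omega$ is not well-connected. Choose fewer than $\varphi$ unit arcs that separate it from $\alpha$. Do the same for each node $y_{j,e}$ where $e$ directly follows $z_j$ in $C_j$. Let $K$ be the union of these sets, so $|K|<(k+1)\varphi$, and let $S$ be the set of nodes reachable from $\alpha$ without using $K$.

Because of the arcs of type (3), the edges $e$ with $y_{j,e}\in S$ form a non-empty prefix of $C_j$. We define $x_j^-$ as its last edge. It is not after $z_j$. Call an edge of $C_j$ \emph{$j$-early} if it is before $x_j^-$, and \emph{$j$-late} if it is after $x_j^-$. The arcs of types (4) and (5) give
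\begin{align}
(v,\tau)&\in S &&\text{if $(u,v)$ is $j$-early and $\tau\ge a_j$,}\label{eq:early}\\
(u,\tau)&\notin S &&\text{if $(u,v)$ is $j$-late and $\tau\le b_j-\mu$.}\label{eq:late}
\end{align}
The edges $x_j^-$ and the widths $\rho_j=b_j-a_j$ determine the function $\err^-$.

\begin{lemma}
\label{lem:cut}
Let $v$ be a vertex and $\gamma\le N$ an integer such that $(v,\tau)\notin S$ for all $\tau\le\gamma-\mu$. Then every path $Q$ from $s$ to $v$ in $H$ has $\ell(Q)\ge\gamma-\err^-(Q)$.
\end{lemma}

\begin{proof}
Assume otherwise. Let $v_0,\dots,v_p$ be the vertices of $Q$, let $f_i$ be its edge from $v_{i-1}$ to $v_i$, and let $\tau_i$ be the length of $Q$ up to $v_i$. The $\tau_i$ are non-decreasing, and $\tau_{i-1}=\tau_i$ if $f_i$ is deletable. For a \emph{shift} $\theta\in\{0,\dots,\err^-(Q)-\mu\}$, consider the nodes $u_i=(v_i,\tau_i+\theta)$. They exist since $\tau_p+\theta\le\gamma-\mu$. We have $u_0\in S$ and $u_p\notin S$. We find a shift for which this is impossible.

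If $Q$ has a $j$-late edge, let $i_j$ be the index of the first one. Let $I$ consist of $p$ and all the numbers $i_j-1$, so $|I|\le k+1$. For $i\in I$, let $\lambda(i,j)$ be the index of the last $j$-early edge among $f_1,\dots,f_i$, if there is one. We discard the shift $\theta$ in each of the following cases.
\begin{enumerate}[(a)]
\item For some $i$, the copy of $f_i$ starting in $u_{i-1}$ belongs to $K$.
\item For some $i$ and $j$, we have $f_i=x_j^-$ and $a_j-\mu<\tau_i+\theta<b_j$.
\item For some $j$, we have $b_j-\mu<\tau_{i_j}+\theta<b_j$.
\item For some $i\in I$ and $j$, we have $a_j-\mu<\tau_{\lambda(i,j)}+\theta<a_j$.
\end{enumerate}
As $Q$ is simple, (a) discards at most $|K|$ shifts, and (b) at most $\rho_j+\mu$ for each $j$ with $x_j^-\in Q$. Cases (c) and (d) discard at most $k\mu$ and $k(k+1)\mu$ shifts, respectively. By~\eqref{eq:parameters}, the total is at most
\[
(k+1)\varphi+(k^2+3k)\mu+\sum_{j\,:\,x_j^-\in Q}\rho_j\;=\;\err^-(Q)-2\mu .
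\]
So some shift remains, and we fix it.

Let $i$ be the smallest index in $I$ with $u_i\notin S$. Let $i'\le i$ be the largest index with $u_{i'-1}\in S$. Then none of $u_{i'},\dots,u_i$ is in $S$. By (a), the copy of $f_{i'}$ from $u_{i'-1}$ to $u_{i'}$ must have been omitted. That is, for some $j$,
\[
f_{i'}\in C_j\qquad\text{and}\qquad a_j-\mu<\tau_{i'}+\theta<b_j .
\]
By (b), the edge $f_{i'}$ is not $x_j^-$. Hence it is $j$-late or $j$-early.

Suppose it is $j$-late. Then $i_j\le i'$, so $i_j-1<i$, and $u_{i_j-1}\in S$ by the minimality of $i$. Now~\eqref{eq:late} gives $b_j-\mu<\tau_{i_j}+\theta\le\tau_{i'}+\theta<b_j$, which (c) excludes.

Suppose it is $j$-early. Then $\lambda=\lambda(i,j)$ lies between $i'$ and $i$, so $u_\lambda\notin S$. Now~\eqref{eq:early} gives $a_j>\tau_\lambda+\theta\ge\tau_{i'}+\theta>a_j-\mu$, which (d) excludes.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

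We build the following fault-tolerant tree. Its root is the empty state. The children of a state are its extensions, together with the reversals of the extensions of the reversed state in the reversed instance. If $\omega$ is well-connected neither for the state nor for its reversal, we output a bracketing. Its numbers $a_j,b_j$ are those of the state, the $x_j^-$ are as in Section~\ref{subsec:cuts}, and the $x_j^+$ are the corresponding edges for the reversed state.

The total width is at most $kN$ and grows by at least $g$ per level, so the depth is $O(k^5q^2)$. The networks have size polynomial in $\nu$, $k$, and $q$. A state thus has
\[
O\bigl(k^2\cdot B\cdot(2\beta)^R\cdot(N/g)^2\bigr)\le(kq\log\nu)^{O(k^2q)}
\]
children, and each is computed in polynomial time. This gives the bounds on the list and the running time.

The root is valid. Consider a valid state of maximum depth. By Lemma~\ref{lem:progress}, all its targets have height $0$, and the same holds for its reversal. In particular, $\omega$ is a target of neither, so the state outputs a bracketing.

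Since $\omega\notin S$, we have $(t,\tau)\notin S$ for $\tau\le N-\mu$. Lemma~\ref{lem:cut} with $\gamma=N$ yields (i). Since $y_{j,z_j}$ has height $0$, the edge $z_j$ is not after $e_j$, and neither is $x_j^-$. If $e_j\ne x_j^-$, then $e_j$ is therefore $j$-late. By~\eqref{eq:late}, Lemma~\ref{lem:cut} applies to the tail of $e_j$ with $\gamma=b_j$, which yields (ii). Statement (iii) is statement (ii) for the reversed state, in which $b_j$ is replaced by $N-a_j$. \qed

\section{Destroying Negative Cycles}
\label{sec:cycles}

We now use the bracketings to trade unknown failures for known edges, at a rate of at most two to one. Fix $k\ge1$ and let $h=2k+1$.

\begin{lemma}
\label{lem:exchange}
Let $I=(G,w,D)$ be an instance with a negative cycle, and let $X$ be a given set of at most $h$ edges such that $G-X$ has none. One can compute a list of $(\log|I|)^{2^{O(k)}}$ non-empty subsets of $D$ in time $(\log|I|)^{2^{O(k)}}\cdot|I|^{O(1)}$ with the following property. For every solution $F^*$ with $|F^*|\le k$, there are a set $Y$ in the list and a set $E^*\subseteq F^*$ such that $|Y|\le2|E^*|$ and $Y\cup(F^*\setminus E^*)$ is a solution.
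\end{lemma}

We put $\{e\}$ in the list for every $e\in X\cap D$. If $F^*$ contains such an edge, we can take $Y=E^*=\{e\}$. From now on, assume $F^*\cap X=\emptyset$ and regard the edges of $X$ as permanent.

\subsection{Fixing the Scale}
\label{subsec:scale}

Let $n=|V(G)|$. We use the parameters~\eqref{eq:parameters} with $g=n$ and $q=3^kh(h+2)$. Define
\[
\Delta=(h+2)\Lambda\qquad\text{and}\qquad M=3^k\Delta .
\]
Then $N=hM$ and $\Lambda\ge qg\ge(4h+1)g$.

Let $\Gamma$ be the maximum of $-w(Z)/|Z\cap X|$ over all cycles $Z$ that meet $X$. It is positive, and it is the least amount by which the weights in $X$ must be raised to remove all negative cycles. Linear programming gives $\Gamma$ and a function $\psi$ that satisfies all edges after the raise. Define the integer lengths
\[
\ell(u,v)=\Bigl\lceil\frac M\Gamma\bigl(w(u,v)+\psi(u)-\psi(v)\bigr)\Bigr\rceil .
\]
They are at least $-M$ on $X$ and non-negative elsewhere. Every cycle $Z$ has
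\begin{equation}
\label{eq:rounding}
\frac M\Gamma\,w(Z)\le\ell(Z)\le\frac M\Gamma\,w(Z)+g .
\end{equation}
In particular, a cycle $Z_0$ attaining $\Gamma$ has $\ell(Z_0)\le-M+g$.

Next, subdivide each deletable edge into a deletable edge of length $0$ and a permanent edge that carries the length. We identify the original edge with its deletable part, and cycles with their subdivisions. We keep the name $G$.

By~\eqref{eq:rounding}, $G-F^*$ has no negative cycle with respect to $\ell$. Let $\pi(v)$ be $N$ plus the minimum length of a path in $G-F^*$ that ends in $v$. This function satisfies all edges outside $F^*$. A path has at most $h$ edges from $X$, so its values lie in $\{0,\dots,N\}$.

Call the endpoints of the edges in $X$ \emph{terminals}. We enumerate all maps $\hat\pi$ from the terminals to $\{0,g,2g,\dots,N\}$. One of them has $|\hat\pi(v)-\pi(v)|\le g$ for all terminals, and we call it \emph{correct}. For the correct map, every $(u,v)\in X$ has
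\begin{equation}
\label{eq:Xedge}
\ell(u,v)\ge\hat\pi(v)-\hat\pi(u)-2g .
\end{equation}

For each $\hat\pi$, let $H$ arise from $G-X$ by adding new vertices $s$ and $t$ and, for each terminal $v$, two permanent edges: $(s,v)$ of length $\hat\pi(v)+g$ and $(v,t)$ of length $N-\hat\pi(v)+g$. If $\hat\pi$ is correct, then setting $\pi(s)=0$ and $\pi(t)=N$ makes $(F^*,\pi)$ a witness for $H$.

\subsection{Deleting Both Ends}
\label{subsec:both}

We apply Lemma~\ref{lem:main} to each graph $H$. We sort every bracketing so that $\rho_1\ge\dots\ge\rho_r$, and add to our list the sets
\[
Y_i=\{x_1^-,x_1^+,\dots,x_i^-,x_i^+\}\qquad\text{for }1\le i\le r .
\]
There are $(N/g+1)^{2h}=2^{O(k^2)}$ maps $\hat\pi$ at most, and $q=2^{O(k)}$. The size of the list and the running time are therefore as claimed in Lemma~\ref{lem:exchange}.

For the analysis, take the correct $\hat\pi$. Take also the bracketing and the edges $e_1,\dots,e_r\in F^*$ that Lemma~\ref{lem:main} provides for $(F^*,\pi)$. For a cycle $Z$, let $\rho^-(Z)$ be the sum of the $\rho_j$ with $x_j^-\in Z$, and define $\rho^+(Z)$ likewise.

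\begin{lemma}
\label{lem:cycle}
Every cycle $Z$ of $G$ that meets $X$ has $\ell(Z)\ge-h\Lambda-4hg-\rho^-(Z)$. If $Z$ also contains an edge $e_j\notin\{x_j^-,x_j^+\}$, then
\[
\ell(Z)\ge\rho_j-(h+1)\Lambda-4hg-\rho^-(Z)-\rho^+(Z).
\]
\end{lemma}

\begin{proof}
Removing the edges of $X$ splits $Z$ into at most $h$ disjoint paths between terminals. Let $Q$ be one of them, from $u$ to $v$. Adding $(s,u)$ and $(v,t)$ turns it into an $s$-$t$-path in $H$, so Lemma~\ref{lem:main}(i) gives
\begin{equation}
\label{eq:piece}
\ell(Q)\ge\hat\pi(v)-\hat\pi(u)-2g-\err^-(Q).
\end{equation}
We sum~\eqref{eq:Xedge} and~\eqref{eq:piece} around $Z$. The values of $\hat\pi$ cancel, and each $x_l^-$ lies on at most one of the paths. This proves the first bound.

For the second one, let $Q$ be the path containing $e_j$, and let $Q'$ and $Q''$ be its parts before and after $e_j$. Lemma~\ref{lem:main}(ii) and (iii) give
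\[
\ell(Q')\ge b_j-\hat\pi(u)-g-\err^-(Q')
\qquad\text{and}\qquad
\ell(Q'')\ge\hat\pi(v)-a_j-g-\err^+(Q'').
\]
For this path, we use the sum of these two inequalities in place of~\eqref{eq:piece}.
\end{proof}

The next lemma finds the gap between wide and narrow chains.

\begin{lemma}
\label{lem:gap}
There is an index $1\le i\le r$ with $\rho_i\ge\Delta+2\sum_{l>i}\rho_l$.
\end{lemma}

\begin{proof}
Let $U_i=\Delta+2\sum_{l>i}\rho_l$ for $0\le i\le r$. If the claim fails, then $U_{i-1}=U_i+2\rho_i\le3U_i$ for all $i\ge1$, and thus $U_0\le3^k\Delta=M$. On the other hand, the first bound of Lemma~\ref{lem:cycle} for the cycle $Z_0$ shows
\[
\sum_l\rho_l\ge M-h\Lambda-(4h+1)g\ge M-(h+1)\Lambda .
\]
Hence $U_0\ge M+\Lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Take $i$ from Lemma~\ref{lem:gap}, and let $Y=Y_i$ and $E^*=\{e_1,\dots,e_i\}$. The $e_j$ are distinct, so $|Y|\le2|E^*|$. Suppose that a cycle $Z$ with $w(Z)<0$ avoids $Y\cup(F^*\setminus E^*)$. It meets $X$. As $F^*$ is a solution, it also contains some $e_j$ with $j\le i$. Since $Z$ avoids $Y$, we have $e_j\notin\{x_j^-,x_j^+\}$, and both $\rho^-(Z)$ and $\rho^+(Z)$ are at most $\sum_{l>i}\rho_l$. Lemma~\ref{lem:cycle} and $\rho_j\ge\rho_i$ give
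\[
\ell(Z)\ge\Delta-(h+1)\Lambda-4hg=\Lambda-4hg\ge g .
\]
By~\eqref{eq:rounding}, this means $w(Z)\ge0$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cut} and~\ref{thm:cycles}}
\label{subsec:wrapup}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:cycles}]
The case $k=0$ is a test for negative cycles, so let $k\ge1$. Suppose first that a set $X$ as in Lemma~\ref{lem:exchange} is given. We run a recursive procedure with a budget $k'$, initially $k$. If the current graph has no negative cycle, it returns $\emptyset$. Otherwise, it tries each set $Y$ from the lemma with $\lceil|Y|/2\rceil\le k'$. It deletes $Y$, recurses with budget $k'-\lceil|Y|/2\rceil$, and adds $Y$ to the result. The edges of $X$ that remain still meet all negative cycles, so the lemma applies in every call.

Any returned set is a solution of size at most $2k'$. If there is a solution $F^*$ of size at most $k'$, the procedure succeeds. Indeed, for the set $Y$ from the lemma, $F^*\setminus(E^*\cup Y)$ is a solution for the remaining graph, and it has size at most $k'-\lceil|Y|/2\rceil$. The recursion has depth at most $k$ and takes time $(\log|I|)^{2^{O(k)}}\cdot|I|^{O(1)}$. Since $(\log|I|)^T\le T^T\cdot\exp(\log|I|)$ for all $T\ge1$, this is $2^{2^{O(k)}}\cdot|I|^{O(1)}$.

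To obtain $X$, we insert the edges of $G$ one at a time and maintain a solution of size at most $2k$ for the current subgraph. The previous solution and the new edge form a set $X$ of size at most $h$. If the procedure ever fails, the subgraph has no solution of size at most $k$, and neither has $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
For directed graphs, add a permanent edge $(t,s)$ of weight $-L$. The negative cycles then correspond to the $s$-$t$-paths of length less than $L$.

For undirected graphs, first replace each edge $e=\{u,v\}$ by a deletable edge $(e_{\mathrm{in}},e_{\mathrm{out}})$ of length $0$ between two new vertices. Add permanent edges from $u$ and $v$ to $e_{\mathrm{in}}$ with the length of $e$, and from $e_{\mathrm{out}}$ to $u$ and $v$ with length $0$.

For vertex deletions, make all edges permanent, replacing undirected edges by two opposite ones. Then split each vertex other than $s,t$ into an entry and an exit, joined by a deletable edge of length $0$.

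In all cases, the solutions of the two instances correspond to each other and have the same size. So Theorem~\ref{thm:cycles} applies.
\end{proof}

The same correspondence shows that the lower bound in Theorem~\ref{thm:cycles} follows from Theorem~\ref{thm:lower}.

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
For (i), write each constraint, with $a\le b$, as two deletable inequalities. An assignment violates at most one of the two, so the optimum is unchanged, and $2k$ inequalities belong to at most $2k$ constraints. For (ii), introduce a start and a finish time for each activity. The precedence constraints, the deadline, and the shortened durations are permanent difference constraints. The normal durations are deletable ones.
\end{proof}

\section{A Matching Lower Bound}
\label{sec:lower}

We reduce from the gap version of the clique problem.

\begin{theorem}[Lin~\cite{Lin21}]
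\label{thm:lin}
Let $c>1$ be a constant. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no fixed-parameter algorithm with parameter $\kappa$ distinguishes graphs with a clique of size $\kappa$ from graphs whose cliques all have size at most $\kappa/c$.
\end{theorem}

As in the W[1]-hardness proofs for the exact problem~\cite{GT11,DK18}, we encode vertices by lengths. The gap comes from representing each clique vertex by many paths, any two of which suffice to verify it.

\subsection{The Construction}

Let $0<\eps<1$ and $c=\lceil4/\eps\rceil$. Let $J$ be a graph on $\{1,\dots,n\}$, and let $k=c\kappa$. Define $\delta(x,y)=0$ if $x$ and $y$ are adjacent in $J$, and $\delta(x,y)=1$ otherwise, in particular if $x=y$. We split the indices $z\in\{1,\dots,k\}$ into $\kappa$ \emph{rows} of $c$ consecutive indices. Let
\[
a_z=4nz,\qquad b_z=a_z+2n,\qquad L=4n(k+1).
\]

We first build an undirected graph with lengths and permanent edges. For each $z$, it has a path $P_z=(u_{z,0},\dots,u_{z,n})$ of deletable edges of length $0$. Its $x$-th edge is $\{u_{z,x-1},u_{z,x}\}$. The following permanent edges exist for all $x,y\in\{1,\dots,n\}$ and all $z<z'$. Their lengths are positive.

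\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cllll}
\hline
type & from & to & length & condition\\
\hline
1 & $s$ & $u_{z,0}$ & $a_z+n$ & any $z$\\
2 & $s$ & $u_{z,x}$ & $b_z+x$ & any $z$\\
3 & $u_{z,n}$ & $t$ & $L-b_z$ & any $z$\\
4 & $u_{z,x-1}$ & $t$ & $L-a_z-x$ & any $z$\\
5 & $u_{z,n}$ & $u_{z',0}$ & $a_{z'}-b_z$ & same row\\
6 & $u_{z,x}$ & $u_{z',x}$ & $b_{z'}-a_z-n-1$ & same row\\
7 & $u_{z,x-1}$ & $u_{z',y}$ & $b_{z'}-a_z+y-x-\delta(x,y)$ & different rows\\
\hline
\end{tabular}
\end{center}

\begin{lemma}
\label{lem:yes}
If $J$ has a clique of size $\kappa$, then deleting $k$ edges raises the $s$-$t$-distance to at least $L$.
\end{lemma}

\begin{proof}
Assign the clique vertices to the rows, and let $x_z$ be the vertex assigned to the row of $z$. Delete the $x_z$-th edge of each $P_z$. Let $\pi(s)=0$ and $\pi(t)=L$. Call $u_{z,x}$ \emph{low} if $x<x_z$ and \emph{high} otherwise. Let $\pi$ be $a_z+x_z$ on the low vertices of $P_z$ and $b_z+x_z$ on the high ones. It suffices to show that $\pi$ changes along each remaining edge by at most its length.

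On the remaining edges of the $P_z$, it does not change. Along each permanent edge, it increases in the direction given in the table, so we only need to bound the increase. Types 1, 3, and 5 are immediate. For type 2, the increase is $b_z+x_z$ if $x\ge x_z$, and at most $a_z+n$ otherwise. For type 4, it is $L-a_z-x_z$ if $x\le x_z$, and at most $L-b_z$ otherwise. For type 6, both ends are low or both are high, so the increase is $a_{z'}-a_z\le b_{z'}-a_z-n-1$.

Consider an edge of type 7. If it leads from a low to a high vertex, then $x\le x_z$ and $y\ge x_{z'}$, and the increase is $b_{z'}-a_z+x_{z'}-x_z$. This is at most the length: either $(x,y)=(x_z,x_{z'})$ and $\delta(x,y)=0$, or $y-x\ge x_{z'}-x_z+1$. In all other cases, the increase is less than $a_{z'}-a_z+n$, which is a lower bound on the length.
\end{proof}

Call an $s$-$t$-path \emph{critical} if it has length at most $L-1$ and at most $4n$ deletable edges.

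\begin{lemma}
\label{lem:no}
If all cliques of $J$ have size at most $\kappa/c$, then every set $F$ of deletable edges that meets all critical paths has more than $(2-\eps)k$ edges.
\end{lemma}

\begin{proof}
With its edges of types 1 and 3, each $P_z$ forms a critical path of length $L-n$. So $F$ meets every $P_z$. Call $z$ \emph{single} if $F$ contains exactly one edge of $P_z$, and let $x_z$ be the position of this edge.

Let $z<z'$ be single and in the same row. The path
\[
s,\ u_{z,x_z},\dots,u_{z,n},\ u_{z',0},\dots,u_{z',x_{z'}-1},\ t
\]
with edges of types 2, 5, and 4 avoids $F$ and has length $L+x_z-x_{z'}$. Hence $x_z\ge x_{z'}$. If $x_z>x_{z'}$, then the path
\[
s,\ u_{z,0},\dots,u_{z,x_{z'}},\ u_{z',x_{z'}},\dots,u_{z',n},\ t
\]
with edges of types 1, 6, and 3 avoids $F$ and has length $L-1$. So all single indices of a row have the same position.

Call a row \emph{honest} if it has at least two single indices. Take two honest rows with single indices $z_1<z_2$ and $z_3<z_4$, where $z_2<z_3$, and let $x$ and $y$ be their positions. The path
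\[
s,\ u_{z_1,x},\dots,u_{z_1,n},\ u_{z_2,0},\dots,u_{z_2,x-1},\ u_{z_3,y},\dots,u_{z_3,n},\ u_{z_4,0},\dots,u_{z_4,y-1},\ t
\]
with edges of types 2, 5, 7, 5, and 4 avoids $F$ and has length $L-\delta(x,y)$. So $x$ and $y$ are adjacent. The positions of the honest rows thus form a clique, and there are at most $\kappa/c$ such rows. Every other row contains at least $2c-1$ edges of $F$. Therefore,
\[
|F|\ge\Bigl(\kappa-\frac\kappa c\Bigr)(2c-1)\ge\Bigl(2-\frac3c\Bigr)k>(2-\eps)k. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

It remains to remove the lengths and the permanent edges. Let $T=4n+1$. Replace each permanent edge of length $\ell$ by $2k$ internally disjoint paths with $T\ell$ edges each, and keep the edges of the $P_z$. The result is a simple, undirected, unweighted graph of size polynomial in $n$ and $k$. All its edges may be deleted, and the threshold is $TL$.

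If $J$ has a clique of size $\kappa$, the $k$ edges from Lemma~\ref{lem:yes} form a length-bounded cut, because every path has become at least $T$ times as long.

Now suppose that all cliques have size at most $\kappa/c$, and let $F$ be a cut with fewer than $2k$ edges. For each permanent edge, one of its $2k$ paths is intact. A critical path that avoids $F$ would therefore give a path with at most $T(L-1)+4n<TL$ edges. So the edges of $F$ on the $P_z$ meet all critical paths, and $|F|>(2-\eps)k$ by Lemma~\ref{lem:no}.

A fixed-parameter $(2-\eps)$-approximation would distinguish the two cases. By Theorem~\ref{thm:lin}, this implies $\mathrm{FPT}=\mathrm{W[1]}$. \qed

\end{document}
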